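\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ah}{\widehat A}
\newcommand{\Bh}{\widehat B}
\newcommand{\Rh}{\widehat R}
\newcommand{\bh}{\widehat b}
\newcommand{\dhat}{\widehat d}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\lowrank}[2]{\llbracket #1\rrbracket_{#2}}

\title{Backward Stability of the Nystr\"om Method\\ for Arbitrary Index Sets}
\author{Claude}
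\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nystr\"om method approximates a positive semidefinite matrix from $r$ of its columns by inverting a core matrix that is usually very ill-conditioned. Bucci, Nakatsukasa and Park proved that a truncated implementation is stable when the columns have locally maximal volume, and they expected the same for every good choice of columns. We bound the error of the truncated method for an arbitrary sketch and give a matching lower bound that applies to every algorithm. For locally maximal volume, this replaces their factor $4n^3r(r+1)$ by the best possible one, which is at most $(r+1)(n-r)$. We then prove that a relative diagonal shift of order $r^2u$, where $u$ is the unit roundoff, makes the method backward stable for every index set, with constants independent of $n$ and of all condition numbers. The expectation about good columns holds for volume sampling and adaptive randomized pivoting. It fails for randomly pivoted Cholesky, which can lose almost all digits with high probability. With a shift, that algorithm provably retains its exact-arithmetic guarantee in floating-point arithmetic.
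\end{abstract}

\section{Introduction}\label{sec:intro}
Many computations in data science become affordable only after a large symmetric positive semidefinite (SPSD) matrix has been replaced by one of low rank. For kernel matrices the standard tool is the Nystr\"om method \cite{WS}, because it reads only a few columns. Given an SPSD matrix $A\in\R^{n\times n}$ and a sketching matrix $S\in\R^{n\times r}$, it forms
\[
 A_N=CW^\dagger C^T,\qquad C=AS,\qquad W=S^TAS .
\]
Usually $S$ consists of the columns of the identity with indices in a set $J$. The core matrix $W$ is ill-conditioned whenever the approximation is very accurate, so the effect of rounding errors is far from obvious.

Bucci, Nakatsukasa and Park \cite{BNP} studied Algorithm~\ref{alg:trunc}, which discards the part of $W$ below a threshold $\epsilon$. Their main result \cite[Theorem~4.5]{BNP} is that, if $\norm{A}_2=1$ and $J$ has locally maximal volume, then the computed approximation $\Ah$ satisfies
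\begin{equation}\label{eq:BNP}
 \norm{A-\Ah}_F\le 4n^3r(r+1)\,\sigma_{r+1}(A)+n^{3/2}r^{1/2}(\epsilon+u_*)+u_* .
\end{equation}
Here $u_*$ stands for the unit roundoff $u$ times a low-degree polynomial in $n$ and $r$, and $\epsilon\gg u_*$. The analysis assumes that the factor computed in Step~2 behaves like a factor of the eigenvalue truncation of $W$. The authors also expect stability for every good choice of columns. As candidates they name volume sampling, adaptive randomized pivoting, Osinsky's method and randomly pivoted Cholesky.

\begin{algorithm}[ht]
\caption{Truncated Nystr\"om method \cite{BNP}}\label{alg:trunc}
\begin{algorithmic}[1]
\Require SPSD matrix $A$, sketch $S\in\R^{n\times r}$, threshold $\epsilon$
\Ensure $B$ with $A\approx BB^T$
\State $C\gets AS$, \ $W\gets S^TC$
\State Compute a truncated factor $R\in\R^{\hat r\times r}$, $\hat r\le r$, with $R^TR\approx W$ at level $\epsilon$
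\State $B\gets CR^\dagger$, by a backward stable least-squares solver
\end{algorithmic}
\end{algorithm}

A small example shows what one can hope for. Let $J=\{1,2\}$ and
\[
 A=\begin{bmatrix}1&1&0\\ 1&1+\zeta&\sqrt\zeta\\ 0&\sqrt\zeta&1\end{bmatrix},\qquad 0<\zeta\ll1 .
\]
This matrix has rank two and $A_N=A$, so the columns could not be better in exact arithmetic. Yet if $a_{22}$ is changed to $1+2\zeta$, the $(3,3)$ entry of $A_N$ drops from $1$ to $1/2$. No implementation can therefore have a small forward error for all index sets. One can ask instead for a small backward error, for the exact size of the unavoidable forward error, and for the selection rules that keep this error small.

We address all three questions. The forward error is governed by the matrix
\begin{equation}\label{eq:Gamma}
 \Gamma(\Lambda):=A_N-C(W+\Lambda)^{-1}C^T,\qquad \Lambda\succ0,
\end{equation}
where $\Lambda$ is of the size of the rounding errors in $W$. A small backward error is achieved by Algorithm~\ref{alg:shift}, which is the partial Cholesky factorization of $A$ after its diagonal has been multiplied by $1+\nu$. The pivots may be prescribed or chosen as the algorithm runs.

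\begin{algorithm}[ht]
\caption{Nystr\"om method with a relative diagonal shift}\label{alg:shift}
\begin{algorithmic}[1]
\Require SPSD matrix $A$ with positive diagonal, rank $r$, shift $\nu$
\Ensure $J$ and $B=(b_{it})\in\R^{n\times r}$ with $A\approx BB^T$
\State $J\gets()$, \ $B\gets0$, \ $d_i\gets(1+\nu)a_{ii}$ for all $i$
\For{$t=1,\dots,r$}
 \State Choose any $j\notin J$, append it to $J$, and set $b_{jt}\gets\sqrt{d_j}$
 \For{$i\notin J$}
  \State $b_{it}\gets\big(a_{ij}-\sum_{s<t}b_{is}b_{js}\big)/b_{jt}$, \quad $d_i\gets d_i-b_{it}^2$
 \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Existing methods}
There are two established ways of stabilizing the Nystr\"om method \cite{EKN}. One is truncation. It was analyzed for the generalized Nystr\"om method with independent random sketches in \cite{Nak} and for the present setting in \cite{BNP}. To our knowledge, \eqref{eq:BNP} is still the best floating-point guarantee for Algorithm~\ref{alg:trunc}, whose stability for other sketches has only been observed empirically \cite{NT}.

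The other is shifting \cite{TYUC}. Carson and Dau\v{z}ickait\.e \cite{CD} gave a rounding error analysis of a shifted algorithm, but their bound grows with the ratio $\sigma_1(A)/\sigma_r(A)$. We claim no novelty for shifting itself. It is common practice for Gaussian processes, and it is applied before randomly pivoted Cholesky in the experiments of \cite{Epp}. Shifts that dominate the backward error of the Cholesky factorization are also the basis of \cite{Rump,Fuk}.

For partial Cholesky without a shift, Higham \cite{Hig90} showed that rounding errors are amplified by the squared norm of $W^{-1}C^T$. Under complete pivoting this can be of order $4^r$, as Kahan's matrix \cite{Kahan} shows. Strong rank-revealing factorizations prevent such growth \cite{GE,GM,DGTY}. Randomly pivoted Cholesky \cite{CETW} has nearly optimal guarantees in exact arithmetic \cite{Epp}, but we know of no rounding error analysis for it. Two related negative results are recent. Its expected exact error after $r$ steps can be nearly $2^r$ times the optimal one \cite{CS}, and Gaussian elimination with randomized partial pivoting is unstable \cite{SU}.

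\subsection{Contributions}
Put $m=n-r$. We prove the following.
\begin{enumerate}
\item \emph{The volume hypothesis can be removed.} Under the assumptions of \cite{BNP} on Steps 2 and 3, and for every $S$, the output of Algorithm~\ref{alg:trunc} differs from $A_N$ by at most a constant times $\Gamma(\epsilon I)$, plus $u_*$ (Theorem~\ref{thm:trunc}). For orthonormal $S$, no algorithm working with data of accuracy $\epsilon$ can guarantee an error below $\norm{\Gamma(\epsilon I)}/4$ (Theorem~\ref{thm:lower}).

\item \emph{The optimal form of \eqref{eq:BNP} is}
\begin{equation}\label{eq:new}
 \norm{A-\Ah}_F\le\sqrt{(1+rm)^2+m-1}\;\sigma_{r+1}(A)+O(rm\,\epsilon)+u_*
\end{equation}
(Corollary~\ref{cor:trunc}). The first constant is best possible, and so is the order of the second term.

\item \emph{Algorithm~\ref{alg:shift} is backward stable for every index set.} With $\nu=O(r^2u)$ it never breaks down, and its output is the exact Nystr\"om approximation of $A+\Delta$, where $\Delta\succeq0$ and $\Delta_{ii}\le2\nu a_{ii}$ (Theorem~\ref{thm:backward}). Nothing is assumed about $n$, the conditioning or the pivots.

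\item \emph{Some good selection rules are stable and others are not.} Volume sampling and adaptive randomized pivoting are stable (Corollaries~\ref{cor:trunc} and~\ref{cor:shift}). Randomly pivoted Cholesky is not: a relative perturbation of order $\zeta$ can cause an error $\zeta^{o(1)}$ with probability $1-o(1)$, already for $n\le\log^2(1/\zeta)$ (Theorem~\ref{thm:rpbad}). After a shift it is stable (Theorem~\ref{thm:rpgood}), and so is every quasi-optimal rule applied to the shifted matrix.

\item \emph{The assumption on Step~2 cannot be dropped.} If Step~2 is a pivoted Cholesky factorization stopped at the threshold $\epsilon$, as proposed in \cite{BNP}, the error can be of order $\epsilon^{1/5}$, even for indices of globally maximal volume (Proposition~\ref{prop:kahan}).
\end{enumerate}

\subsection{Notation}
We write $\norm{\cdot}_2$, $\norm{\cdot}_F$ and $\norm{\cdot}_*$ for the spectral, Frobenius and trace norms, and $\norm{\cdot}$ for any unitarily invariant norm. A best rank-$k$ approximation of $A$ is $\lowrank{A}{k}$. Throughout, $1\le r<n$, and the Nystr\"om approximation $M_N$ of any SPSD matrix $M$ is formed with the same $S$. We put $D=\diag(a_{11},\dots,a_{nn})$ and abbreviate $\Lambda(J,J)$ to $\Lambda_J$ when $\Lambda$ is diagonal. Hats denote computed quantities, and $\Ah=\Bh\Bh^T$.

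The notation $\pm N\preceq Q$ means $-Q\preceq N\preceq Q$. It implies $\norm{N}\le\norm{Q}$, because in an eigenbasis of $N$ we have $|N_{ii}|\le Q_{ii}$, and passing to the diagonal part does not increase a unitarily invariant norm.

\section{Overview of the Nystr\"om method and index selection}
Let $Z=W^\dagger C^T\in\R^{r\times n}$. Since $A_N=A^{1/2}\Pi A^{1/2}$, where $\Pi$ is the orthogonal projector onto the range of $A^{1/2}S$, we have
\begin{equation}\label{eq:basic}
 C^T=WZ,\qquad A_N=Z^TWZ,\qquad 0\preceq A_N\preceq A,\qquad A_NS=AS .
\end{equation}
When $S$ selects the indices $J$ and $W$ is nonsingular, we label the rows of $Z$ by $J$. Then $Z(:,J)=I$, and $A-A_N$ is the Schur complement of $W$ in $A$, bordered by zeros.

\begin{definition}
A set $J$ of $r$ indices is \emph{locally max-vol} if $\det A(J,J)>0$ and no exchange of one index of $J$ for one outside $J$ increases this determinant.
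\end{definition}

We consider three randomized rules and quote their guarantees in exact arithmetic.

\emph{Volume sampling} requires $\operatorname{rank}A\ge r$ and draws $J$ with probability proportional to $\det A(J,J)$. It satisfies \cite{DRVW,BW}
\begin{equation}\label{eq:vs}
 \Ex\tr(A-A_N)\le(r+1)\norm{A-\lowrank{A}{r}}_* .
\end{equation}

\emph{Adaptive randomized pivoting} (ARP) \cite{CK} is volume sampling for $VV^T$. We take the columns of $V\in\R^{n\times r}$ to be dominant orthonormal eigenvectors of $A$. The main theorem of \cite[Section~2]{CK}, applied to $A^{1/2}$, gives
\begin{equation}\label{eq:arp}
 \Ex\tr\big((I-SX)^TA(I-SX)\big)\le(r+1)\norm{A-\lowrank{A}{r}}_*,\qquad X=V(J,:)^{-T}V^T .
\end{equation}

\emph{Randomly pivoted Cholesky} (RPCholesky) \cite{CETW} draws each pivot with probability proportional to the diagonal of the current Schur complement. By \cite[Corollary~1.3]{Epp}, for $k\ge1$ and $0<\delta<1$, its output after $r$ steps satisfies
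\begin{equation}\label{eq:rp}
 \Ex\tr(A-A_N)\le(1+\delta)\norm{A-\lowrank{A}{k}}_*\quad\text{if}\quad r\ge\frac k\delta+2k\sqrt{\log k}+k\log\frac1\delta+2.3k .
\end{equation}

\section{Analysis of the regularized Nystr\"om method in exact arithmetic}\label{sec:exact}
This section studies $\Gamma(\Lambda)$ and the error of the regularized approximation,
\[
 E(\Lambda):=A-C(W+\Lambda)^{-1}C^T=(A-A_N)+\Gamma(\Lambda).
\]
We begin with two classical lemmas. The first gives variational formulas, one of which describes the parallel sum of $W$ and $\Lambda$ \cite{AD}. The second is the exchange identity of \cite{GE}. We then show that $\Gamma(\Lambda)$ is an unavoidable error, and we bound it for three selection rules.

\begin{lemma}\label{lem:var}
Let $S\in\R^{n\times r}$ be arbitrary and let $\Lambda\succ0$.
\begin{enumerate}
\item[(a)] For every $X\in\R^{r\times n}$,
\[
 E(\Lambda)\preceq(I-SX)^TA(I-SX)+X^T\Lambda X,
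\]
with equality for $X_*=(W+\Lambda)^{-1}C^T$.
\item[(b)] For every $x\in\R^n$,
\[
 x^T\Gamma(\Lambda)x=\min\{z_1^T\Lambda z_1+z_2^TWz_2:\ z_1+z_2=Zx\}.
\]
In particular $0\preceq\Gamma(\Lambda)\preceq Z^T\Lambda Z$, and $\Gamma(t\Lambda)\preceq t\,\Gamma(\Lambda)$ for $t\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the right side minus the left side is $(X-X_*)^T(W+\Lambda)(X-X_*)$. In (b), put $z=Zx$. The minimum is attained at $z_1=(W+\Lambda)^{-1}Wz$ and equals $z^TWz-z^TW(W+\Lambda)^{-1}Wz$. By \eqref{eq:basic} this is $x^T\Gamma(\Lambda)x$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $S$ select $J$, with $W$ nonsingular. For $j\in J$, $i\notin J$ and $J'=(J\setminus\{j\})\cup\{i\}$,
\[
 \frac{\det A(J',J')}{\det W}=Z_{ji}^2+(W^{-1})_{jj}\,(A-A_N)_{ii} .
\]
\end{lemma}
\begin{proof}
Let $f=(A-A_N)_{ii}$. By continuity in $a_{ii}$ we may assume $f>0$. The principal submatrix on $J\cup\{i\}$ has determinant $f\det W$. By block inversion, the $(j,j)$ entry of its inverse is $(W^{-1})_{jj}+Z_{ji}^2/f$. By Cramer's rule, the same entry is $\det A(J',J')/(f\det W)$.
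\end{proof}

\begin{theorem}[Unavoidable error]\label{thm:lower}
Let $S$ have orthonormal columns, let $\Lambda\succ0$, and put $A'=A+S\Lambda S^T$. Then
\[
 \norm{A_N-A'_N}\ge\tfrac12\norm{\Gamma(\Lambda)},\qquad \norm{A-A'_N}\ge\tfrac12\norm{E(\Lambda)} .
\]
\end{theorem}
\begin{proof}
After an orthogonal change of basis, $S$ consists of the first $r$ columns of $I$. Partition $\Gamma=\Gamma(\Lambda)$ and $E=E(\Lambda)$ accordingly. We have $A'S=C+S\Lambda$, so
\[
 A_N-A'_N=\diag(-\Lambda,\Gamma_{22}),\qquad A-A_N'=\diag(-\Lambda,E_{22}).
\]
Also $E_{11}=\Gamma_{11}=\Lambda-\Lambda(W+\Lambda)^{-1}\Lambda\preceq\Lambda$. An SPSD matrix is dominated by twice its block diagonal part. Hence $\Gamma\preceq2\diag(\Lambda,\Gamma_{22})$ and $E\preceq2\diag(\Lambda,E_{22})$, and the claims follow.
\end{proof}

Suppose that an algorithm sees only the sketched columns, to an accuracy at which $C$ and $C+S\Lambda$ cannot be told apart. By the triangle inequality, its output misses one of $A_N$ and $A'_N$ by at least $\norm{\Gamma(\Lambda)}/4$. It also misses one of the admissible SPSD inputs $A$ and $A'_N$ by at least $\norm{E(\Lambda)}/4$. The choice $\Lambda=\epsilon I$ corresponds to normwise accuracy $\epsilon$. The choice $\Lambda=uD_J$ corresponds to one rounding error in each diagonal entry of $W$.

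We turn to locally max-vol indices. In the spectral norm the first bound below is known \cite{GE,GM}, and in the trace norm it follows from \cite{Mas}. The use of the trace of an inverse in the proof is also standard; see \cite{dHH,Ull}. We need a version that is sharp in the Frobenius norm.

\begin{theorem}[Locally max-vol indices]\label{thm:maxvol}
Let $J$ be locally max-vol. Then
\[
 \norm{A-A_N}\le\sigma_{r+1}(A)\,\norm{\diag(1+rm,\underbrace{1,\dots,1}_{m-1},0,\dots,0)},
\]
and $\tr\Gamma(\Lambda)\le(m+1)\tr\Lambda$ for every diagonal $\Lambda\succ0$. Neither constant can be reduced, for any $n$ and $r$.
\end{theorem}
\begin{proof}
Put $\sigma=\sigma_{r+1}(A)$, $F=(A-A_N)(J^c,J^c)$, $Z_2=Z(:,J^c)$ and
\[
 H=Z_2^TZ_2+\tr(W^{-1})F\succeq0 .
\]
Summing Lemma~\ref{lem:swap} over all $rm$ exchanges gives $\tr H\le rm$.

Let $y\in\R^m$ be a unit vector with $y^TFy>0$, regarded as a vector supported on $J^c$. Let $A_y$ be the compression of $A$ to the span of $y$ and the $e_j$, $j\in J$. It is positive definite of order $r+1$, and by interlacing its smallest eigenvalue is at most $\sigma$. Block inversion gives
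\[
 \frac1\sigma\le\tr A_y^{-1}=\tr W^{-1}+\frac{1+\norm{Z_2y}_2^2}{y^TFy}.
\]
Thus $y^TFy\le\sigma(1+y^THy)$, which is trivially true if $y^TFy=0$. Hence $F\preceq\sigma(I+H)$. The eigenvalues of $I+H$ are weakly majorized by $(1+rm,1,\dots,1)$, and this proves the first bound. Lemma~\ref{lem:swap} also gives $|Z_{ji}|\le1$, so $\tr\Gamma(\Lambda)\le\tr(Z^T\Lambda Z)\le(m+1)\tr\Lambda$.

For sharpness take $J=\{1,\dots,r\}$ and
\[
 A=V^TV+\sigma I,\qquad V=[\,I_r,\ \alpha\mathbf1_r\mathbf1_m^T\,],\qquad\alpha^2=\frac1{1+r\sigma},
\]
where $\mathbf1$ is a vector of ones. Then $\sigma_{r+1}(A)=\sigma$, $W=(1+\sigma)I$, and
\[
 Z_2=\frac{\alpha}{1+\sigma}\mathbf1_r\mathbf1_m^T,\qquad F=\sigma I+\frac{\sigma r\alpha^2}{1+\sigma}\mathbf1_m\mathbf1_m^T .
\]
Every ratio in Lemma~\ref{lem:swap} equals $(1+\sigma)^{-2}+\sigma/(1+\sigma)<1$, so $J$ is locally max-vol. As $\sigma\to0$, the eigenvalues of $F/\sigma$ tend to $1+rm,1,\dots,1$. As $\sigma,\lambda\to0$, the nonzero eigenvalues of $\Gamma(\lambda I)/\lambda$ tend to those of $I_r+m\mathbf1_r\mathbf1_r^T$. This matrix has spectral norm $1+rm$ and trace $r(m+1)$.
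\end{proof}

\begin{proposition}[Volume sampling and ARP]\label{prop:vs}
Let $\Lambda\succ0$ be a fixed $n\times n$ diagonal matrix. Volume sampling satisfies $\Ex\tr\Gamma(\Lambda_J)\le r\tr\Lambda$. Both volume sampling and ARP satisfy
\[
 \Ex\tr E(\Lambda_J)\le(r+1)\norm{A-\lowrank{A}{r}}_*+r\tr\Lambda .
\]
\end{proposition}
\begin{proof}
We use a double counting in the style of \cite{AB}. Let $p(J)$ be the probability of $J$ under volume sampling. Lemma~\ref{lem:swap} gives $p(J)Z_{ji}^2\le p(J')$. Each pair $(J',j)$ with $j\notin J'$ arises from at most $r$ exchanges. Therefore
\begin{equation}\label{eq:count}
 \Ex\tr(Z^T\Lambda_JZ)\le\sum_Jp(J)\sum_{j\in J}\Lambda_{jj}+r\sum_{J'}p(J')\sum_{j\notin J'}\Lambda_{jj}\le r\tr\Lambda .
\end{equation}
With Lemma~\ref{lem:var}(b) and \eqref{eq:vs}, this settles volume sampling. For ARP, the matrix $X$ in \eqref{eq:arp} is the matrix $Z$ that belongs to $VV^T$. So \eqref{eq:count} bounds $\Ex\tr(X^T\Lambda_JX)$, and we apply Lemma~\ref{lem:var}(a) and \eqref{eq:arp}.
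\end{proof}

\section{Numerical stability}\label{sec:stab}
We now include rounding errors. We use the standard model of floating-point arithmetic \cite{Hig}, without underflow or overflow, and we write $\gamma_k=ku/(1-ku)$.

\subsection{The truncated method}
In this subsection $S$ is any $n\times r$ matrix, and $C$ and $W$ are the exact products. We describe Steps 2 and 3 of Algorithm~\ref{alg:trunc} by parameters $\tau>0$, $\kappa\ge1$ and $\eta\ge0$ with $16\kappa\eta^2\le\tau$.
\begin{enumerate}
\item[(H1)] The factor $\Rh\in\R^{\hat r\times r}$ satisfies $\norm{W-\Rh^T\Rh}_2\le\tau$ and $\sigma_{\hat r}(\Rh)^2\ge\tau/\kappa$.
\item[(H2)] Let $c_i^T$ and $\bh_i^T$ be the $i$th rows of $C$ and $\Bh$. Then $\bh_i$ minimizes $\norm{(\Rh+\Delta R_i)^Tb-(c_i+\Delta c_i)}_2$ over $b$, for some $\norm{\Delta R_i}_2\le\eta$ and $\norm{\Delta c_i}_2\le\eta\sqrt{a_{ii}}$.
\end{enumerate}
Errors in forming $C$ and $W$ can be absorbed in $\eta$ and $\tau$. Let $p(r)$ denote a suitable low-degree polynomial. Since $\norm{c_i}_2^2\le\norm{W}_2a_{ii}$, Householder QR satisfies (H2) with $\eta=p(r)u(\norm{W}_2+\tau)^{1/2}$ \cite[Theorem~20.3]{Hig}.

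The analysis in \cite{BNP} works with a factor such that $\Rh^T\Rh$ is within $u_*$ of the eigenvalue truncation of the computed core and $\sigma_{\hat r}(\Rh)^2\ge\epsilon-u_*$. This gives (H1) with $\tau=2\epsilon$ and $\kappa=4$. The same values are obtained by truncating a backward stable eigendecomposition of $W$ at $\epsilon\ge p(r)u\norm{W}_2$.

Put $M=\Rh^T\Rh$, $\Theta=M-W$ and $P=M^\dagger M$. The first lemma below treats the truncation and the second treats the solves.

\begin{lemma}\label{lem:core}
Under \textup{(H1)},
\begin{gather}
 \norm{(\Rh^\dagger)^TW^{1/2}}_2^2\le2\kappa,\qquad\norm{(I-P)W^{1/2}}_2^2\le\tau,\label{eq:core1}\\
 \pm(A_N-CM^\dagger C^T)\preceq5\kappa\,\Gamma(\tau I),\qquad C(M^\dagger)^2C^T\preceq\frac{6\kappa^2}{\tau}\,\Gamma(\tau I).\label{eq:core2}
\end{gather}
\end{lemma}
\begin{proof}
We have $\norm{\Theta}_2\le\tau$ and $\norm{M^\dagger}_2=\norm{\Rh^\dagger}_2^2\le\kappa/\tau$. The identities
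\[
 (\Rh^\dagger)^TW\Rh^\dagger=I-(\Rh^\dagger)^T\Theta\Rh^\dagger,\qquad (I-P)W(I-P)=-(I-P)\Theta(I-P)
\]
give \eqref{eq:core1}. It follows that $\norm{M^\dagger W^{1/2}}_2\le\sqrt2\,\kappa/\sqrt\tau$.

Fix $x$. By Lemma~\ref{lem:var}(b) we can write $z:=Zx=z_1+z_2$ with
\[
 x^T\Gamma(\tau I)x=\alpha^2+\beta^2,\qquad\alpha=\sqrt\tau\norm{z_1}_2,\qquad\beta=\norm{W^{1/2}z_2}_2 .
\]
Let $N=W-WM^\dagger W$, so that $A_N-CM^\dagger C^T=Z^TNZ$. We use three expressions for $N$:
\begin{align*}
 N&=P\Theta P-(I-P)\Theta(I-P)-\Theta M^\dagger\Theta\\
 &=W^{1/2}(I-W^{1/2}M^\dagger W^{1/2})W^{1/2}\\
 &=W(I-P+M^\dagger\Theta).
\end{align*}
They give, in turn,
\[
 |z_1^TNz_1|\le2\kappa\alpha^2,\qquad|z_2^TNz_2|\le2\kappa\beta^2,\qquad|z_2^TNz_1|\le(1+\sqrt2\,\kappa)\alpha\beta .
\]
Hence $|z^TNz|\le5\kappa(\alpha^2+\beta^2)$. Finally, $M^\dagger W=P-M^\dagger\Theta$ has spectral norm at most $2\kappa$, so
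\[
 \norm{M^\dagger C^Tx}_2=\norm{M^\dagger Wz}_2\le\frac{\kappa}{\sqrt\tau}(2\alpha+\sqrt2\,\beta)\le\frac{\sqrt6\,\kappa}{\sqrt\tau}(\alpha^2+\beta^2)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:solve}
Under \textup{(H1)} and \textup{(H2)}, $\Bh=(C+Y)\Rh^\dagger$, where $\norm{Y(i,:)}_2^2\le30\kappa\eta^2a_{ii}$ for all $i$.
\end{lemma}
\begin{proof}
Fix a row, drop its index, and let $a=\sqrt{a_{ii}}$. By \eqref{eq:basic}, $c=W^{1/2}g$ with $\norm{g}_2^2=(A_N)_{ii}\le a^2$. By \eqref{eq:core1}, the vector $b=(\Rh^\dagger)^Tc$ satisfies $\norm{b}_2\le\sqrt{2\kappa}\,a$, and $\norm{c-\Rh^Tb}_2\le\sqrt\tau\,a$.

Let $\rho=c+\Delta c-(\Rh+\Delta R)^T\bh$. Since $\bh$ is a minimizer, comparison with $b$ gives
\[
 \norm{\rho}_2\le\sqrt\tau\,a+\eta a(1+\sqrt{2\kappa}).
\]
The normal equations $(\Rh+\Delta R)\rho=0$ give $P\rho=-\Rh^\dagger\Delta R\,\rho$. Put
\[
 y=\Rh^T\bh-Pc=P(\Delta c-\Delta R^T\bh-\rho),
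\]
so that $\bh=(\Rh^\dagger)^T(c+y)$. Using $\norm{\Rh^\dagger}_2\le\sqrt{\kappa/\tau}$ and $\eta\norm{\Rh^\dagger}_2\le1/4$, we obtain
\[
 \norm{y}_2\le\eta a+\Big(\eta a\sqrt{2\kappa}+\tfrac14\norm{y}_2\Big)+\Big(\eta a\sqrt\kappa+\tfrac14\eta a(1+\sqrt{2\kappa})\Big).
\]
As $\kappa\ge1$, this yields $\norm{y}_2\le5.4\sqrt\kappa\,\eta a$.
\end{proof}

\begin{theorem}[Stability of the truncated method]\label{thm:trunc}
Let $A$ be SPSD, let $S$ be arbitrary, and assume \textup{(H1)} and \textup{(H2)}. There is a matrix $G\succeq0$ such that
\[
 \pm(A_N-\Ah)\preceq7\kappa\,\Gamma(\tau I)+G,\qquad\tr G\le\omega:=\frac{120\kappa^2\eta^2}{\tau}\tr A .
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:solve}, $\Ah=(C+Y)M^\dagger(C+Y)^T$. Thus, for every $x$,
\begin{align*}
 |x^T(\Ah-CM^\dagger C^T)x|&\le2\norm{Y^Tx}_2\norm{M^\dagger C^Tx}_2+\frac\kappa\tau\norm{Y^Tx}_2^2\\
 &\le\frac{\tau}{3\kappa}\norm{M^\dagger C^Tx}_2^2+\frac{4\kappa}{\tau}\norm{Y^Tx}_2^2 .
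\end{align*}
Apply both parts of \eqref{eq:core2} and take $G=4\kappa YY^T/\tau$.
\end{proof}

By Theorem~\ref{thm:lower}, the first term is optimal up to the factor $28\kappa$, for each $A$ and each orthonormal $S$. The second term is an ordinary rounding error: with $\kappa=4$, $\tau\ge p(r)u\norm{W}_2$ and Householder QR, it is $O(p(r)u\tr A)$. The proof of Lemma~\ref{lem:solve} also gives $\norm{\bh_i}_2^2\le8\kappa a_{ii}$. Forming $\Bh\Bh^T$ explicitly, as is done in \cite{BNP}, therefore adds at most $8\kappa\gamma_r\tr A$ in the Frobenius norm.

\begin{corollary}\label{cor:trunc}
Assume \textup{(H1)} and \textup{(H2)}. If $J$ is locally max-vol, then
\[
 \norm{A-\Ah}_F\le\sqrt{(1+rm)^2+m-1}\;\sigma_{r+1}(A)+7\kappa r(m+1)\tau+\omega .
\]
If $J$ is drawn by volume sampling and the same $\tau,\kappa,\eta$ serve for every $J$, then
\[
 \Ex\norm{A-\Ah}_*\le(r+1)\norm{A-\lowrank{A}{r}}_*+7\kappa rn\tau+\omega .
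\]
The latter bound also holds for ARP, with $r+1$ replaced by $7\kappa(r+1)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:trunc} gives
\[
 \pm(A-\Ah)\preceq(A-A_N)+7\kappa\Gamma(\tau I)+G\preceq7\kappa E(\tau I)+G .
\]
Now apply Theorem~\ref{thm:maxvol}, \eqref{eq:vs} and Proposition~\ref{prop:vs}.
\end{proof}

The first bound is \eqref{eq:new}. The example in Theorem~\ref{thm:maxvol} shows that its leading constant is sharp. Together with Theorem~\ref{thm:lower}, it also shows that a term of order $rm\tau$ is necessary.

\subsection{The shifted method}
We now analyze Algorithm~\ref{alg:shift}, for which no hypothesis like (H1) is needed. We assume $a_{ii}>0$, since zero rows can be deleted. The entries of a kernel matrix are rarely known exactly, so we let the algorithm read symmetric floating-point data $\widetilde a_{ij}$ with
\[
 |\widetilde a_{ij}-a_{ij}|\le\zeta\sqrt{a_{ii}a_{jj}} .
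\]
The stored matrix may be indefinite. Put $\xi=2\zeta+2(r+3)u$, and choose $\nu$ so that $1+\nu$ is a floating-point number and
\begin{equation}\label{eq:nu}
 2(r+1)\xi\le\nu\le\tfrac14 .
\end{equation}
For correctly rounded data, $\nu=4(r+1)(r+4)u$ will do, provided that it is at most $1/4$. We write
\[
 \theta=\frac{(r+1)\xi}{\nu}\le\frac12,\qquad A^\nu=A+\nu D .
\]

We rely on Demmel's analysis of the Cholesky factorization \cite[Theorems 10.5 and 10.7]{Hig}. Let $H$ be symmetric of order $p$ with positive diagonal, and put $\gamma'=\gamma_{p+1}/(1-\gamma_{p+1})$. If $H$, scaled to have unit diagonal, has smallest eigenvalue greater than $p\gamma'$, then the factorization runs to completion. The computed factor $T$ is nonsingular and satisfies $|T^TT-H|_{kl}\le\gamma'\sqrt{h_{kk}h_{ll}}$.

\begin{lemma}\label{lem:chol}
Assume \eqref{eq:nu}. Algorithm~\ref{alg:shift} does not break down. Consider its state after $t$ steps, $0\le t\le r$, with pivots $J$. Let $\Rh=\Bh(J,1{:}t)^T$, let $i\notin J$, and put $\bh_i=\Bh(i,1{:}t)^T$ and $\mathcal I=(J,i)$. Then $\dhat_i>0$, and
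\begin{equation}\label{eq:border}
 \begin{bmatrix}\Rh^T\Rh&\Rh^T\bh_i\\ \bh_i^T\Rh&\norm{\bh_i}_2^2+\dhat_i\end{bmatrix}=A^\nu(\mathcal I,\mathcal I)+\Xi,\qquad|\Xi_{kl}|\le\xi\sqrt{a_{kk}a_{ll}}\quad(k,l\in\mathcal I).
\end{equation}
Moreover, $(1-\theta)d_i\le\dhat_i\le(1+\theta)d_i$, where $d_i$ is the exact Schur complement of $A^\nu(J,J)$ in $A^\nu(\mathcal I,\mathcal I)$.
\end{lemma}
\begin{proof}
Let $H$ be the stored submatrix on $\mathcal I$, with the computed shifted diagonal. The operations that produce $\Rh$, $\bh_i$ and $\dhat_i$ are those of the Cholesky factorization of $H$, except for the last square root. The standard model allows that square root to be exact.

From \eqref{eq:nu} we get $\zeta+(r+3)u\le1/32$. Hence
\[
 |h_{kl}-A^\nu_{kl}|\le1.3(\zeta+u)\sqrt{a_{kk}a_{ll}},\qquad h_{kk}\le1.3\,a_{kk},\qquad\gamma'\le\tfrac{16}{15}(r+2)u<\xi .
\]
A symmetric matrix of order $p$ whose entries are bounded by $s\sqrt{a_{kk}a_{ll}}$ lies between $-psD_{\mathcal I}$ and $psD_{\mathcal I}$. Since $p\le r+1$,
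\[
 H\succeq\big(\nu-0.65(r+1)\xi\big)D_{\mathcal I}\succeq1.35(r+1)\xi D_{\mathcal I}\succeq(r+1)\xi\diag(H).
\]
So Demmel's result applies. It gives $\dhat_i>0$ and \eqref{eq:border}, because $1.3(\zeta+u)+1.3\gamma'\le\xi$.

Finally, $\pm\Xi\preceq(r+1)\xi D_{\mathcal I}\preceq\theta A^\nu(\mathcal I,\mathcal I)$. The Schur complement of the left side of \eqref{eq:border} is $\dhat_i$. Schur complements of positive definite matrices are monotone and homogeneous, which proves the last claim.
\end{proof}

\begin{theorem}[Backward stability for every index set]\label{thm:backward}
Assume \eqref{eq:nu}. For every SPSD matrix $A$ with positive diagonal and every choice of pivots $J$, the output of Algorithm~\ref{alg:shift} satisfies
\begin{equation}\label{eq:backward}
 \Ah=(A+\Delta)_N,\qquad\Delta\succeq0,\qquad
 \Delta_{ii}\le\begin{cases}(\nu+\xi)a_{ii},&i\in J,\\ \xi a_{ii},&i\notin J.\end{cases}
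\end{equation}
In particular $\tr\Delta\le\nu\tr W+\xi\tr A\le2\nu\tr A$. Furthermore,
\begin{gather}
 \pm(A_N-\Ah)\preceq\Gamma(3\nu D_J)+\Delta,\label{eq:forward}\\
 \norm{A-\Ah}_*\le\sum_{i\notin J}\dhat_i+\tr\Delta\le(1+\theta)\tr\big(A^\nu-(A^\nu)_N\big)+\tr\Delta .\label{eq:cert}
\end{gather}
\end{theorem}
\begin{proof}
Let $\Rh=\Bh(J,:)^T$, and define
\[
 \Theta=\Rh^T\Rh-W,\qquad Y=\Bh\Rh-C .
\]
Then $S^TY=\Theta$. By \eqref{eq:border},
\[
 \tfrac12\nu D_J\preceq\Theta\preceq\tfrac32\nu D_J,\qquad|Y_{ij}|\le\xi\sqrt{a_{ii}a_{jj}}\quad(i\notin J,\ j\in J).
\]
Set
\[
 \Delta=Y\Theta^{-1}Y^T\succeq0 .
\]
Since $\Delta S=Y$, we have $(A+\Delta)S=\Bh\Rh$ and $S^T(A+\Delta)S=\Rh^T\Rh$. Therefore $(A+\Delta)_N=\Bh\Bh^T$. For $j\in J$ we have $\Delta_{jj}=\Theta_{jj}\le(\nu+\xi)a_{jj}$. For $i\notin J$,
\[
 \Delta_{ii}\le\frac2\nu\sum_{j\in J}\frac{Y_{ij}^2}{a_{jj}}\le\frac{2r\xi^2}{\nu}a_{ii}\le\xi a_{ii}.
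\]
This proves \eqref{eq:backward}.

The SPSD matrices $A+\Delta$ and $A_N+\Delta$ have the same columns $J$. Hence $\Ah=(A_N+\Delta)_N\preceq A_N+\Delta$, which is one half of \eqref{eq:forward}. For the other half, let $X\in\R^{r\times n}$. Adding $(\Bh^T-\Rh X)^T(\Bh^T-\Rh X)\succeq0$ to $A-\Ah$ gives
\begin{align*}
 A-\Ah&\preceq(I-SX)^TA(I-SX)+X^T\Theta X-YX-X^TY^T\\
 &\preceq(I-SX)^TA(I-SX)+3\nu X^TD_JX+\Delta .
\end{align*}
The second step uses $-YX-X^TY^T\preceq X^T\Theta X+Y\Theta^{-1}Y^T$. Choosing $X$ optimally in Lemma~\ref{lem:var}(a) yields $A-\Ah\preceq E(3\nu D_J)+\Delta$. Subtracting $A-A_N$ completes the proof of \eqref{eq:forward}.

The matrix $A+\Delta-\Ah$ is SPSD, and its diagonal vanishes on $J$. For $i\notin J$, \eqref{eq:border} gives
\[
 \norm{\bh_i}_2^2+\dhat_i\ge(1+\nu-\xi)a_{ii}\ge a_{ii}+\Delta_{ii}.
\]
Thus $\norm{A+\Delta-\Ah}_*\le\sum_{i\notin J}\dhat_i$. The triangle inequality and the last claim of Lemma~\ref{lem:chol} give \eqref{eq:cert}.
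\end{proof}

For correctly rounded data, Lemma~\ref{lem:var}(b) gives $\Gamma(3\nu D_J)\preceq O(r^2)\,\Gamma(uD_J)$. So, apart from $\Delta$, the forward error is within a factor $O(r^2)$ of the error that one rounding of the diagonal of $W$ can force on any algorithm. The first inequality in \eqref{eq:cert} is a computable certificate. It holds for every pivoting strategy, including complete pivoting, and contains no factor $4^r$.

\begin{corollary}\label{cor:shift}
Assume \eqref{eq:nu}, and let $\Ah$ be computed by Algorithm~\ref{alg:shift}.
\begin{enumerate}
\item[(a)] If $J$ is locally max-vol, then
\[
 \norm{A-\Ah}_F\le\sqrt{(1+rm)^2+m-1}\;\sigma_{r+1}(A)+(3m+4)\nu\tr W+\xi\tr A .
\]
\item[(b)] If $J$ is drawn by volume sampling or by ARP, then
\[
 \Ex\norm{A-\Ah}_*\le(r+1)\norm{A-\lowrank{A}{r}}_*+(3r+2)\nu\tr A .
\]
\item[(c)] If $\tr(A^\nu-(A^\nu)_N)\le\varrho\,\norm{A^\nu-\lowrank{A^\nu}{k}}_*$ for some $k$ and $\varrho$, then
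\[
 \norm{A-\Ah}_*\le(1+\theta)\varrho\,\big(\norm{A-\lowrank{A}{k}}_*+\nu\tr A\big)+2\nu\tr A .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:forward}, $\pm(A-\Ah)\preceq E(3\nu D_J)+\Delta$. Theorem~\ref{thm:maxvol} gives (a), and Proposition~\ref{prop:vs} gives (b). Part (c) follows from \eqref{eq:cert} and
\begin{equation}\label{eq:tail}
 \norm{A^\nu-\lowrank{A^\nu}{k}}_*\le\norm{A^\nu-\lowrank{A}{k}}_*\le\norm{A-\lowrank{A}{k}}_*+\nu\tr A .\qedhere
\end{equation}
\end{proof}

Part (c) says that any quasi-optimal rule, such as Osinsky's \cite{Os,CK}, is stable when it is applied to $A^\nu$ in place of $A$.

\subsection{Randomly pivoted Cholesky with a shift}
In RPCholesky the rounding errors also change the distribution of the pivots. Lemma~\ref{lem:chol} controls this effect, because it shows that every residual diagonal entry is computed with a small relative error.

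\begin{theorem}[Stability of shifted RPCholesky]\label{thm:rpgood}
Let $0<\delta<1$ and $6r(r+1)\xi/\delta\le\nu\le1/4$. Run Algorithm~\ref{alg:shift} in floating-point arithmetic, drawing each pivot $j\notin J$ with probability proportional to the computed value $\dhat_j$. Then
\[
 \Ex\norm{A-\Ah}_*\le(1+\delta)\,\Ex_\nu\tr\big(A^\nu-(A^\nu)_N\big)+2\nu\tr A,
\]
where $\Ex_\nu$ refers to $r$ steps of exact RPCholesky on $A^\nu$. In particular, if $r$ satisfies the condition in \eqref{eq:rp}, then
\[
 \Ex\norm{A-\Ah}_*\le(1+\delta)^2\norm{A-\lowrank{A}{k}}_*+6\nu\tr A .
\]
\end{theorem}
\begin{proof}
Condition \eqref{eq:nu} holds, and $\theta\le\delta/(6r)$. By Lemma~\ref{lem:chol}, after any history of pivots, the probability of each next pivot is at most $(1+\theta)/(1-\theta)$ times its probability under exact RPCholesky on $A^\nu$. The probability of each sequence of $r$ pivots is therefore at most $((1+\theta)/(1-\theta))^r$ times its exact counterpart. The quantity $\tr(A^\nu-(A^\nu)_N)$ is a nonnegative function of the pivots alone. The first claim now follows from \eqref{eq:cert} and
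\[
 (1+\theta)\Big(\frac{1+\theta}{1-\theta}\Big)^r\le e^{\theta+2.4r\theta}\le e^{0.6\delta}\le1+\delta .
\]
For the second claim, apply \eqref{eq:rp} to $A^\nu$ and use \eqref{eq:tail}.
\end{proof}

\section{Counterexamples and implementation details}
The two examples in this section show that the hypothesis on $\sigma_{\hat r}(\Rh)$ in Theorem~\ref{thm:trunc} and the shift in Theorem~\ref{thm:rpgood} are both needed.

\subsection{Truncation by pivoted Cholesky}
The implementation proposed in \cite{BNP} uses Cholesky with complete pivoting in Step~2 and stops when all remaining diagonal entries are below $\epsilon$. This bounds the pivots from below, but not the singular values of $R$. The least-squares solve can then amplify the discarded part of $W$. We show this with a variant of Kahan's matrix \cite{Kahan}.

\begin{proposition}\label{prop:kahan}
Let $p\ge2$ and $4^{-p}<\epsilon\le4^{1-p}$. There is an SPSD matrix $A$ of order $p+2$ and rank $r=p+1$, with $\norm{A}_2\le r$, that has the following property. For its unique max-vol index set, the implementation just described returns, in exact arithmetic, a matrix $B$ with
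\[
 \norm{A-BB^T}_2\ge\frac1{420}\Big(\frac{49}{64}\Big)^p-\epsilon\ge\frac{\epsilon^{1/5}}{600}-\epsilon .
\]
\end{proposition}
\begin{proof}
Let $U$ be the $p\times p$ matrix with ones above the diagonal and zeros elsewhere. Put $t=4^{-p}$ and
\[
 K=\diag(1,2^{-1},\dots,2^{1-p})\big(I-\tfrac34U\big),\qquad R=[\,K,\ \tfrac12e_1\,],\qquad W=R^TR+te_re_r^T .
\]
Let $A=\diag(W,0)$. Then $J=\{1,\dots,r\}$ is the only set of $r$ indices with nonzero volume.

Suppose that the indices $1,\dots,j-1$ have been eliminated, where $j\le p$. The remaining diagonal entry with index $j$ is $4^{1-j}\ge\epsilon$. For $j<k\le p$, the entry with index $k$ is
\[
 4^{1-j}\big(\tfrac34(1-4^{j-k})+4^{j-k}\big)<4^{1-j}.
\]
The entry with index $r$ is $\frac14+t$ if $j=1$ and $t$ otherwise. Thus $\norm{A}_2\le\tr A\le r$, the pivots are taken in their natural order, and the factorization stops after $p$ steps with the factor $R$.

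Since $R=K[\,I,\ \frac12e_1\,]$, the last row of $R^\dagger$ is $\frac25e_1^TK^{-1}$. Hence
\[
 B(r,:)=e_r^TWR^\dagger=\tfrac12e_1^T+\tfrac25t\,e_1^TK^{-1}.
\]
Now $(K^{-1})_{11}=1$ and $(K^{-1})_{1p}=\frac34(\frac74)^{p-2}2^{p-1}=\frac32(\frac72)^{p-2}$. As $a_{rr}=\frac14+t$,
\[
 (BB^T-A)_{rr}\ge\frac9{25}t^2\Big(\frac{49}4\Big)^{p-2}-t\ge\frac1{420}\Big(\frac{49}{64}\Big)^p-\epsilon .
\]
Finally, $(49/64)^p\ge t^{1/5}\ge(\epsilon/4)^{1/5}$.
\end{proof}

Here $\sigma_{r+1}(A)=0$, so \eqref{eq:BNP} would give an error of order $\epsilon$, up to a polynomial factor in $n=O(\log(1/\epsilon))$. The example does not contradict Theorem~\ref{thm:trunc}, because $\kappa$ is exponentially large.

The failure occurs at modest sizes. For $p=23$ we have $13.6\le\norm{A}_2\le24$. The threshold $\epsilon=10u\norm{A}_2$ used in \cite{BNP}, with $u=2^{-53}$, therefore lies in $(4^{-p},4^{1-p}]$. This $25\times25$ matrix is stored and factored without any rounding error, since all intermediate quantities are multiples of $4^{-p-1}$ of modulus at most one. With an exact least-squares solve, the error exceeds $5\cdot10^{-6}$, while $\epsilon<3\cdot10^{-14}$.

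\subsection{Randomly pivoted Cholesky without a shift}
When RPCholesky is applied to perturbed data, we follow the usual convention: negative residual diagonal entries get probability zero, and the algorithm stops when no positive entry remains. We place no other limit on the number of steps.

\begin{theorem}[Instability of RPCholesky]\label{thm:rpbad}
Let $q\ge4$ be an integer, and put $n=5q(q+1)$ and $L=8\log q$. There are an SPSD matrix $A$ of order $n$ with $\norm{A}_2=1$, and a number $\zeta$ with $q^{-q-1}/14\le\zeta\le q^{-q-1}/10$, such that each of the following holds with probability at least $1-qe^{-q/8}-5q^{-2}$.
\begin{enumerate}
\item[(a)] Exact RPCholesky on $A$ returns a set $J$ for which $A_N=A$ but $\norm{\Gamma(\zeta D_J)}_2\ge L^{-q}/9$.
\item[(b)] Exact RPCholesky, applied to a fixed matrix obtained from $A$ by relative changes of at most $2\zeta$ in the diagonal entries, returns $\Ah$ with $\norm{A-\Ah}_2\ge L^{-q}/2$.
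\end{enumerate}
As $q\to\infty$, we have $L^{-q}=\zeta^{o(1)}$ and $n=o(\log^2(1/\zeta))$.
\end{theorem}
\begin{proof}
\emph{The matrix.} Divide the indices into groups $g=0,\dots,q$ of size $5q$. For $i$ in group $g$ put $c_i=q^{-g}$ and $\rho_i=L^{-g}$. Let $\Sigma=\sum_ic_i\in[5q,20q/3]$ and $v_i=\sqrt{c_i}$, and define
\[
 \Omega=\diag(\sqrt{\rho_i}),\qquad A=\Omega\Big(I-\frac{vv^T}{\Sigma}\Big)\Omega,\qquad\zeta=\frac{q^{-q}}{2\Sigma}.
\]
Then $0\preceq A\preceq I$, and any vector supported on group $0$ and orthogonal to $v$ is fixed by $A$. So $\norm{A}_2=1$. We run RPCholesky on $A-s\Omega^2$, with $s=0$ for (a) and $s=\zeta$ for (b). Since $a_{ii}\ge\rho_i/2$, the perturbation in (b) has the stated size.

\emph{The Schur complements.} Eliminating the index $j$ from $I-ww^T/\alpha$ leaves $I-w'w'^T/(\alpha-w_j^2)$, where $w'$ is $w$ without its $j$th entry. By induction, if $U$ is the set of unchosen indices, the residual is the principal submatrix on $U$ of
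\begin{equation}\label{eq:resid}
 (1-s)\,\Omega\Big(I-\frac{vv^T}{\Sigma_U}\Big)\Omega,\qquad\Sigma_U=\sum_{i\in U}c_i-s\Sigma .
\end{equation}
We have $s\Sigma\le\frac12\min_ic_i$. So the residual diagonal is positive while $|U|\ge2$, and it is nonpositive when $|U|=1$. The algorithm therefore stops with exactly one unchosen index $h$.

\emph{The index $h$ lies in the last group.} Give each index $i$ an independent Poisson clock of rate $\rho_i$, and attach to each ring an independent uniform mark in $[0,1]$. When the clock of an unchosen index $i$ rings, choose $i$ if the mark is less than $1-c_i/\Sigma_U$. The next pivot is then $i$ with probability proportional to $\rho_i(1-c_i/\Sigma_U)$. By \eqref{eq:resid}, this process generates the pivots of RPCholesky.

Consider the event that, for every $g<q$,
\begin{enumerate}
\item[(i)] at least $q+1$ clocks of group $g+1$ are silent up to time $L^{g+1}$, and
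\item[(ii)] every clock of group $g$ has a ring with mark less than $1/2$ by time $L^{g+1}$.
\end{enumerate}
In (i), each of $5q$ clocks is silent with probability $1/e$, and $q+1\le5q/4$. By Hoeffding's inequality, (i) fails for a given $g$ with probability at most $\exp(-10q(1/e-1/4)^2)\le e^{-q/8}$. Condition (ii) fails for a given clock with probability $e^{-L/2}=q^{-4}$. Hence the event has probability at least $1-qe^{-q/8}-5q^{-2}$.

On this event, let $i$ belong to a group $g<q$. As long as $i$ is unchosen and the time is at most $L^{g+1}$, condition (i) gives
\[
 \Sigma_U\ge c_i+(q+1)\frac{c_i}{q}-\frac{q^{-q}}{2}\ge2c_i .
\]
So $i$ is chosen no later than at the ring provided by (ii). It follows that $h$ lies in group $q$, that is, $c_h=q^{-q}=2\zeta\Sigma$ and $\rho_h=L^{-q}$.

\emph{Proof of (a).} The final residual is zero, so $A_N=A$ and $\Gamma(\zeta D_J)=E(\zeta D_J)$. By Lemma~\ref{lem:var}(a),
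\[
 \Gamma(\zeta D_J)_{hh}=\min\Big\{x^TAx+\zeta\sum_{j\ne h}a_{jj}x_j^2:\ x_h=1\Big\}.
\]
Put $y=\Omega x$. Then $x^TAx=\min_\alpha\norm{y-\alpha v}_2^2$ and $a_{jj}x_j^2\ge y_j^2/2$. For $j\neq h$, the minimum of $(y_j-\alpha v_j)^2+\zeta y_j^2/2$ over $y_j$ is at least $\alpha^2c_j\zeta/3$. Also $\sum_{j\ne h}c_j\zeta/3\ge\zeta\Sigma/4=c_h/8$. Therefore
\[
 \Gamma(\zeta D_J)_{hh}\ge\min_\alpha\Big\{(\sqrt{\rho_h}-\alpha\sqrt{c_h})^2+\frac{\alpha^2c_h}{8}\Big\}=\frac{\rho_h}{9}.
\]

\emph{Proof of (b).} Now $\Sigma_{\{h\}}=c_h/2$, so by \eqref{eq:resid} the final residual is $-(1-\zeta)\rho_he_he_h^T$. Hence $(A-\Ah)_{hh}=-(1-2\zeta)\rho_h$.

The asymptotic statements follow from $\log(1/\zeta)\sim q\log q$ and $\log L=o(\log q)$.
\end{proof}

By part (a) and Theorem~\ref{thm:lower}, once these indices have been chosen, no treatment of the core matrix can make the method stable. Part (b) shows that allowing more steps does not help either. The remedy has to enter the choice of pivots, as the shift does in Theorem~\ref{thm:rpgood}.

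\subsection{Implementation details}
For a prescribed index set, Algorithm~\ref{alg:shift} consists of the Cholesky factorization $R^TR=W+\nu D_J$, the assignment $B(J,:)=R^T$, and the triangular solve $B(J^c,:)=C(J^c,:)R^{-1}$. It costs the same as the unstabilized method and needs neither pivoting nor a QR factorization. If truncation is preferred, Step~2 of Algorithm~\ref{alg:trunc} should use an eigendecomposition. Alternatively, one can compute $\tau$ and $\kappa$ for a given factor in $O(r^3)$ operations and check (H1) directly.

Some limitations remain. For the shifted method, our upper and lower bounds on the forward error differ by a factor $O(r^2)$, and we have not determined the smallest shift that suffices. The shifts $O(r^2u)$ and $O(r^3u/\delta)$ come from worst-case bounds and are probably much larger than necessary in practice. Our results on volume sampling and ARP take the distribution of $J$ as given and do not cover rounding errors in the sampler. Finally, Theorem~\ref{thm:rpbad} is an asymptotic worst-case statement and says nothing about typical kernel matrices.

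\begin{thebibliography}{99}\small
\bibitem{AD} W.~N. Anderson, Jr. and R.~J. Duffin, \emph{Series and parallel addition of matrices}, J. Math. Anal. Appl., 26 (1969), pp.~576--594.
\bibitem{AB} H.~Avron and C.~Boutsidis, \emph{Faster subset selection for matrices and applications}, SIAM J. Matrix Anal. Appl., 34 (2013), pp.~1464--1499.
\bibitem{BW} M.-A. Belabbas and P.~J. Wolfe, \emph{Spectral methods in machine learning and new strategies for very large datasets}, Proc. Natl. Acad. Sci. USA, 106 (2009), pp.~369--374.
\bibitem{BNP} A.~Bucci, Y.~Nakatsukasa, and T.~Park, \emph{Numerical stability of the Nystr\"om method}, arXiv:2511.15583, 2025.
\bibitem{CD} E.~Carson and I.~Dau\v{z}ickait\.e, \emph{Single-pass Nystr\"om approximation in mixed precision}, SIAM J. Matrix Anal. Appl., 45 (2024); arXiv:2205.13355.
\bibitem{CETW} Y.~Chen, E.~N. Epperly, J.~A. Tropp, and R.~J. Webber, \emph{Randomly pivoted Cholesky: Practical approximation of a kernel matrix with few entry evaluations}, Comm. Pure Appl. Math., 78 (2025); arXiv:2207.06503.
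\bibitem{CS} M.~J. Colbrook and G.~Stepaniants, \emph{Numerical linear algebra, explained: Twenty problem resolutions}, arXiv:2611.40370, 2026.
\bibitem{CK} A.~Cortinovis and D.~Kressner, \emph{Adaptive randomized pivoting for column subset selection, DEIM, and low-rank approximation}, arXiv:2412.13992, 2024.
\bibitem{DGTY} A.~Damle, S.~Glas, A.~Townsend, and A.~Yu, \emph{Estimating a matrix's singular values with interpolative decompositions}, Linear Algebra Appl., 731 (2026).
\bibitem{dHH} F.~de~Hoog and M.~Hegland, \emph{A note on error bounds for pseudo skeleton approximations of matrices}, Linear Algebra Appl., 669 (2023), pp.~102--117.
\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang, \emph{Matrix approximation and projective clustering via volume sampling}, Theory Comput., 2 (2006), pp.~225--247.
\bibitem{Epp} E.~N.~W. Epperly, \emph{A new analysis of the randomly pivoted Cholesky algorithm}, arXiv:2608.20633, 2026.
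\bibitem{EKN} E.~N.~W. Epperly, D.~Kressner, and Y.~Nakatsukasa, \emph{Randomized algorithms in numerical linear algebra for scientific computing}, arXiv:2610.38157, 2026.
\bibitem{Fuk} T.~Fukaya, R.~Kannan, Y.~Nakatsukasa, Y.~Yamamoto, and Y.~Yanagisawa, \emph{Shifted Cholesky QR for computing the QR factorization of ill-conditioned matrices}, SIAM J. Sci. Comput., 42 (2020), pp.~A477--A503.
\bibitem{GE} M.~Gu and S.~C. Eisenstat, \emph{Efficient algorithms for computing a strong rank-revealing QR factorization}, SIAM J. Sci. Comput., 17 (1996), pp.~848--869.
\bibitem{GM} M.~Gu and L.~Miranian, \emph{Strong rank revealing Cholesky factorization}, Electron. Trans. Numer. Anal., 17 (2004), pp.~76--92.
\bibitem{Hig90} N.~J. Higham, \emph{Analysis of the Cholesky decomposition of a semi-definite matrix}, in Reliable Numerical Computation, Oxford University Press, 1990, pp.~161--185.
\bibitem{Hig} N.~J. Higham, \emph{Accuracy and Stability of Numerical Algorithms}, 2nd ed., SIAM, Philadelphia, 2002.
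\bibitem{Kahan} W.~Kahan, \emph{Numerical linear algebra}, Canad. Math. Bull., 9 (1966), pp.~757--801.
\bibitem{Mas} S.~Massei, \emph{Some algorithms for maximum volume and cross approximation of symmetric semidefinite matrices}, BIT, 62 (2022), pp.~195--220.
\bibitem{Nak} Y.~Nakatsukasa, \emph{Fast and stable randomized low-rank matrix approximation}, arXiv:2009.11392, 2020.
\bibitem{NT} Y.~Nakatsukasa and Z.~Tang, \emph{Finding accurate eigenvalues and eigenvectors of positive semi-definite matrices given a subspace}, arXiv:2605.05043, 2026.
\bibitem{Os} A.~Osinsky, \emph{Close to optimal column approximation using a single SVD}, Linear Algebra Appl., 725 (2025), pp.~359--377.
\bibitem{Rump} S.~M. Rump, \emph{Verification of positive definiteness}, BIT, 46 (2006), pp.~433--452.
\bibitem{SU} R.~Shah and J.~Urschel, \emph{Entry growth in Gaussian elimination}, arXiv:2608.19189, 2026.
\bibitem{TYUC} J.~A. Tropp, A.~Yurtsever, M.~Udell, and V.~Cevher, \emph{Fixed-rank approximation of a positive-semidefinite matrix from streaming data}, in Advances in Neural Information Processing Systems 30, 2017.
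\bibitem{Ull} M.~Ullrich, \emph{Skeleton approximation in the Chebyshev norm and Hilbert numbers}, arXiv:2612.08098, 2026.
\bibitem{WS} C.~K.~I. Williams and M.~Seeger, \emph{Using the Nystr\"om method to speed up kernel machines}, in Advances in Neural Information Processing Systems 13, 2001.
\end{thebibliography}

\end{document}
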